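# When is a cohomological Hall algebra spherically generated?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davison showed that the cohomological Hall algebra (CoHA) of the Markov quiver with a generic potential is not spherically generated. He proposed that every quiver without loops or 2-cycles has at least one infinitely mutable potential whose CoHA is spherically generated. We give an eight-vertex quiver for which every infinitely mutable potential fails. For both infinitely mutable cubic potentials on the Markov quiver, we determine generators and the full character of the CoHA. These results follow from a criterion for spherical generation that holds for every loop-free quiver and every potential. We also prove that the spherical subalgebra never depends on the potential, and that the nilpotent CoHA of an infinitely mutable potential is spherically generated whenever the quiver has a reddening sequence.

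## 1. Introduction

### Notation

Throughout, $Q$ is a finite quiver without loops, and $W$ is a finite linear combination of oriented cycles of positive length. Cohomology has rational coefficients. Write $\varepsilon_i$ for the dimension vector of the vertex $i$, and put
$$|d|=\sum_i d_i,\qquad \chi(d,e)=\sum_i d_ie_i-\sum_{a:i\to j}d_ie_j,\qquad \langle d,e\rangle=\chi(d,e)-\chi(e,d).$$
Let $\mathfrak M_d=[R_d/G_d]$ be the stack of $d$-dimensional representations. Let $p:\mathfrak M_d\to M_d$ be the map to the affine variety of semisimple representations. The fibre over the origin $0\in M_d$ consists of the nilpotent representations.

The CoHA of Kontsevich and Soibelman [KS] is
$$\mathcal H_{Q,W}=\bigoplus_d H^*\big(\mathfrak M_d,\phi\,\mathbb Q[-\chi(d,d)]\big).$$
Here $\phi$ is the perverse-exact vanishing cycle functor of $\operatorname{Tr}W$, summed over all critical values. Multiplying classes of dimension vectors $d$ and $e$ adds $\langle d,e\rangle$ to the sum of their degrees. Cohomology with supports in the nilpotent locus gives the nilpotent CoHA $\mathcal H^{\rm nil}_{Q,W}$.

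The piece of dimension vector $\varepsilon_i$ has a basis $z_i^k$, $k\ge0$, with $z_i^k$ in degree $2k+1$. These elements generate the *spherical subalgebra* $\mathcal S_{Q,W}$. The algebra $\mathcal S_Q:=\mathcal S_{Q,0}$ is the spherical shuffle algebra.

The character of a bigraded space is $\operatorname{ch}V=\sum\dim V_d^n\,t^nx^d$, where $x^dx^e=t^{\langle d,e\rangle}x^{d+e}$.

### Previous results

Gaiotto, Grygoryev and Li conjectured that $\mathcal H_{Q,W}\cong\mathcal S_Q$ whenever $W$ is infinitely mutable, that is, nondegenerate in the sense of [DWZ]. Davison [D1] disproved this with the Markov quiver, which has arrows $a_1,a_2:1\to2$, $b_1,b_2:2\to3$ and $c_1,c_2:3\to1$. Up to linear changes of arrows, it has two infinitely mutable cubic potentials:
$$W_{\rm gen}=c_1b_1a_1+c_2b_2a_2,\qquad W_{\rm marg}=c_1b_1a_2+c_1b_2a_1+c_2b_1a_1 .$$
He showed that, in dimension vector $\delta=(1,1,1)$, spherical generation fails for potentials with cubic part $W_{\rm gen}$ and holds for $W_{\rm marg}$. Three statements remained.

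1. Every quiver without loops or 2-cycles has some infinitely mutable potential with spherically generated CoHA.
2. For the Markov quiver, $W_{\rm marg}$ is such a potential.
3. The CoHA of $W_{\rm gen}$ is the product of $\mathcal S_Q$ and the exterior algebra on the nonspherical classes of dimension vector $\delta$.

Davison proposes (1), asks whether (2) holds, and records (3) as a suggestion of Gaiotto. The revised version of [GGL, §2.1] adopts (1) as its working conjecture and states (2) and (3). I know of no later progress on them.

### New results

All three statements are false.

Let $Q^\sharp$ have vertices $1,2,3,v_1,\dots,v_5$ and arrows
$$a_1,a_2:1\to2,\qquad b_1,b_2:2\to3,\qquad c_k:3\to v_k,\qquad c'_k:v_k\to1\qquad(1\le k\le5).$$

**Theorem 1.** *Let $Q$ be a quiver without loops or 2-cycles that contains $Q^\sharp$ as a full subquiver. For every infinitely mutable $W$, neither $\mathcal H_{Q,W}$ nor $\mathcal H^{\rm nil}_{Q,W}$ is spherically generated. The same holds if $W$ only agrees, in path lengths at most 4, with an infinitely mutable formal potential.*

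**Theorem 2.** *Let $Q$ be the Markov quiver. For $k\ge0$, let $\xi_k$ have dimension vector $\delta$ and degree $2k+1$, and let $y_k$ have dimension vector $2\delta$ and degree $2k$. As bigraded vector spaces,*
$$\mathcal H_{Q,W_{\rm marg}}\cong\mathcal S_Q\otimes\mathbb Q[y_0,y_1,\dots],$$
$$\mathcal H_{Q,W_{\rm gen}}\cong\mathcal S_Q\otimes\Lambda[\xi_0,\xi_1,\dots]\otimes\mathbb Q[y_0,y_1,\dots].$$
*Each algebra is generated by its spherical subalgebra together with the displayed classes. Moreover, with $(m)=\prod_{j=1}^m(1-t^{2j})$,*
$$\operatorname{ch}\mathcal S_Q=\prod_{k\ge0}(1-t^{2k}x^{2\delta})\sum_{h_1,h_2,h_3,r,s\ge0}\frac{t^{(h_1-h_3)^2+h_2^2}\;x^{(h_1+r,\;h_2+r+s,\;h_3+s)}}{(h_1)(h_2)(h_3)(r)(s)}.\tag{1.1}$$

Both theorems rest on a general result. Let $IC_d$ be the perverse intersection complex of $M_d$ if a simple representation of dimension vector $d$ exists, and let $IC_d=0$ otherwise. Put
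$$C_d=H^*(M_d,\phi\,IC_d).$$
This space is finite-dimensional. Let $u$ be a variable of degree 2.

**Theorem 3.** *Let $Q$ be any quiver without loops and $W$ any potential.*

*(a) There is an algebra isomorphism $\mathcal S_{Q,W}\cong\mathcal S_Q$ fixing every $z_i^k$.*

*(b) The algebra $\mathcal H_{Q,W}$ is generated by subspaces isomorphic to $C_d[-1]\otimes\mathbb Q[u]$, one for each $d\neq0$. It is spherically generated if and only if $C_d=0$ for all $d$ with $|d|\ge2$.*

The criterion also gives a large class of quivers for which spherical generation holds.

**Theorem 4.** *Let $Q$ have no loops or 2-cycles and admit a reddening sequence, for example a maximal green sequence. Then $\mathcal H^{\rm nil}_{Q,W}\cong\mathcal S_Q$ for every infinitely mutable $W$. If $W$ is also homogeneous for some positive weights on the arrows, then $\mathcal H_{Q,W}\cong\mathcal S_Q$.*

Some authors use only the critical value 0 in the definition of $\phi$. This gives a subalgebra containing $\mathcal S_{Q,W}$, and makes no difference for quasi-homogeneous $W$. Theorems 1, 2, 3(a) and 4 hold with either convention.

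**Related work.** Davison [D1] obtains Theorem 3(a) when $W$ is quasi-homogeneous and $\operatorname{ch}\mathcal H_{Q,W}=\operatorname{ch}\mathcal S_Q$. For symmetric quivers, the generation statement in 3(b) follows from [DM]; see [Pa, He] for symmetric stacks. Theorem 3 needs no symmetry. The spaces $C_d$ resemble the "pure Higgs" states of physics [MPS], although I do not prove a comparison. Mou [Mo] showed that the stability and cluster scattering diagrams agree when there is a reddening sequence, and differ by a central wall for the Markov quiver. Those results concern generating series and not $\mathcal S_Q$, but §§5–6 use the same wall-crossing formalism.

## 2. Standard tools

Call a complex *semisimple* if it has the form $\bigoplus_{i\ge i_0}P_i[-i]$ with each $P_i$ a semisimple perverse sheaf. Its *constituents* are the simple summands of the $P_i$. For such a complex $A$ on $M_d$, choose a splitting $A=A^\circ\oplus A^+$, where $A^\circ$ collects the shifts of the skyscraper sheaf $\mathbb Q_0$.

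The direct sum map $\oplus:M_d\times M_e\to M_{d+e}$ is finite [MR], and $\oplus^{-1}(0)=\{(0,0)\}$. Put
$$A*B=\oplus_*(A\boxtimes B)[-\langle d,e\rangle].$$
For the pure complexes below, $A*B$ is semisimple and $(A*B)^\circ\cong A^\circ*B^\circ$.

Define
$$F(A)=H^*(M_d,\phi A),\qquad F^{\rm nil}(A)=H^*(i_0^!\phi A).$$
By the Thom–Sebastiani theorem [Ma], both functors turn $*$ into the correspondingly shifted tensor product. On complexes supported at $0$, both are ordinary cohomology, whatever $W$ is. Since $M_d$ is affine, Artin vanishing gives
$$F(P)^k=0\qquad\text{for $P$ perverse and $k>0$.}\tag{2.1}$$

For $\theta\in\mathbb R^{Q_0}$, the slope of $d$ is $\theta(d)/|d|$. A representation is semistable if no nonzero subrepresentation has larger slope. Let $K_d^\theta$ be the direct image to $M_d$ of $\mathbb Q[-\chi(d,d)]$ on the semistable substack. Write $K_d$ for the case $\theta=0$, and put $K=\bigoplus_dK_d$.

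I use the following known facts.

**(I1) Approximation** [DM, §4]. In any bounded range of degrees, $K_d$ can be computed on a smooth variety of framed representations that is projective over $M_d$. This variety is open in a vector bundle over $\mathfrak M_d$, and its complement has arbitrarily large fibrewise codimension. The analogous statement holds for $K^\theta_d$. Hence these complexes are semisimple, and their formation commutes with $\phi$. In particular, $\mathcal H_{Q,W}=F(K)$ and $\mathcal H^{\rm nil}_{Q,W}=F^{\rm nil}(K)$.

**(I2) The product** [KS, §7; DM, §5]. Pullback to the stack of short exact sequences, followed by the Gysin map to $\mathfrak M_{d+e}$, gives a morphism $m:K_d*K_e\to K_{d+e}$. It does not involve $W$. The CoHA products are $F(m)$ and $F^{\rm nil}(m)$.

**(I3) Wall-crossing** [DM, Theorem B]. The complex $K_d$ is isomorphic to the direct sum of the complexes $K^\theta_{d^1}*\cdots*K^\theta_{d^l}$ over all Harder–Narasimhan types of $d$.

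**(I4) Integrality** [DM, Theorem A]. Suppose that the dimension vectors of slope $\mu$ lie on one ray. Let $\mathcal B_d$ be the direct image of the intersection complex of the semistable moduli space along its projective map to $M_d$. Put $\mathcal B_d=0$ if there are no stable representations. Then, summing over nonzero $d$ of slope $\mu$,
$$\mathbb Q\oplus\bigoplus_dK_d^\theta\cong\operatorname{Sym}\Big(\bigoplus_d\mathcal B_d[-1]\otimes\mathbb Q[u]\Big),$$
where $\operatorname{Sym}$ follows the Koszul sign rule. The corresponding isomorphism holds after applying $F^{\rm nil}$, and after applying $F$ if $W$ is homogeneous.

## 3. The general criterion

Over the open set of simple representations, $p$ is a $\mathbb G_m$-gerbe. When this set is nonempty, $\dim M_d=1-\chi(d,d)$. Simple representations are semistable for every $\theta$. So the summands of $K_d^\theta$ whose support meets the simple locus add up to
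$$L_d:=IC_d[-1]\otimes\mathbb Q[u].$$
Fix $L_d$ as a summand of $K_d$. We have $L_{\varepsilon_i}=K_{\varepsilon_i}$, and we take $L_d\subset K_d^+$ for $|d|\ge2$.

**Lemma 3.1.** *For $d\ne0$, the morphism*
$$L_d\oplus\bigoplus_{d'+d''=d,\ d',d''\ne0}K_{d'}*K_{d''}\longrightarrow K_d$$
*is surjective on every perverse cohomology sheaf.*

*Proof.* It suffices to show that the cokernel of the product maps, on perverse cohomology, has no constituent supported in the nonsimple locus.

Fix a perverse degree, and use (I1) to replace $\mathfrak M_d$ by a smooth variety $X$ with a projective map $q:X\to M_d$. Let $f:Y\to X$ parametrize the nonzero proper subrepresentations. Then $Y$ is smooth, $f$ is projective, and the image of $f$ is the nonsimple locus. Up to an overall shift, the sum of the product maps becomes the natural morphism
$$g:(qf)_*\omega_Y\longrightarrow q_*\omega_X,$$
where $\omega$ denotes the dualizing complex. Both sides are pure complexes of Hodge modules of weight 0, so Saito's decomposition theorem applies [Sa].

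Suppose that the cokernel of ${}^pH^i(g)$ has a summand $P\neq0$ whose strict support $S$ lies in the nonsimple locus. There is then a split epimorphism $\rho:q_*\omega_X\to P[-i]$ of complexes of Hodge modules with ${}^pH^i(\rho g)=0$. Put $s=\dim S$ and $k=-i-s$. For general $x\in S$, apply $H^{i+s}i_x^!$. This gives morphisms of mixed Hodge structures
$$H_k(Y_x)\longrightarrow H_k(X_x)\longrightarrow H^s(i_x^!P).\tag{3.1}$$

The last group is nonzero and pure of weight $-k$, because near $x$ the module $P$ is a shifted variation of Hodge structure on $S$. The second map is surjective. By strictness, it is surjective on the lowest weight part $W_{-k}H_k(X_x)$. The map $Y_x\to X_x$ is a surjection of projective varieties. By [De, Proposition 8.2.5], applied to a resolution of $Y_x$, the image of the first map contains $W_{-k}H_k(X_x)$. Thus the composite (3.1) is nonzero.

Now write the source of $g$ as $\bigoplus_jP_j[-j]$ with $P_j$ perverse. The components of $\rho g$ with $j<i$ vanish by the axioms of a t-structure. The component with $j=i$ vanishes by the choice of $\rho$. For $j>i$, the cosupport condition for perverse sheaves gives
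$$H^{i+s}(i_x^!P_j[-j])=H^{s-(j-i)}(i_x^!P_j)=0$$
at a general point of the $s$-dimensional variety $S$. So the composite (3.1) is zero, a contradiction. ∎

Let $A\to B$ be a morphism of semisimple complexes that is surjective on perverse cohomology. Sections on perverse cohomology define a map $B\to A$. The composite $B\to B$ induces the identity on perverse cohomology, so it is invertible. Hence $A\to B$ is a split epimorphism.

By Lemma 3.1 and induction on $|d|$, multiplication therefore gives a split epimorphism
$$\bigoplus_{d^1+\dots+d^l=d}L_{d^1}*\cdots*L_{d^l}\longrightarrow K_d.\tag{3.2}$$

### Proof of Theorem 3

Applying $F$ to (3.2) proves the generation statement in (b).

Let $T$ be the sum, over all $d$, of the words in (3.2) whose letters are all of the form $L_{\varepsilon_i}$. It is a sum of shifted skyscrapers at the origins. The space $F(T)$ is the free algebra on the $z_i^k$. Write the multiplication map as
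$$(\tau^\circ,\tau^+):T\to K^\circ\oplus K^+.$$
Its image under $F$ is $\mathcal S_{Q,W}$.

Up to shift, each component of $\tau^+$ is a morphism $\mathbb Q_0\to P[n]$, with $P$ simple perverse and $P\not\cong\mathbb Q_0$. If $n\le0$, this morphism is zero. If $n>0$, it induces a map $\mathbb Q\to F(P)^n$, and the target is zero by (2.1). Hence $F(\tau^+)=0$.

The map $F(\tau^\circ)$ does not depend on $W$, since its source and target come from complexes supported at the origins. So the kernel of the algebra homomorphism $F(T)\to\mathcal H_{Q,W}$ does not depend on $W$. This proves (a).

The other words in (3.2) have no constituent $\mathbb Q_0$. Therefore $\tau^\circ$ is surjective on perverse cohomology, and
$$\mathcal S_{Q,W}=F(K^\circ).\tag{3.3}$$
For $|d|\ge2$, the space $F(L_d)$ lies in the complement $F(K^+)$. So spherical generation forces $C_d=0$. The converse follows from the generation statement. ∎

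The same proof gives two statements about the nilpotent CoHA.

**Lemma 3.2.**

*(i) Suppose that, for some $d$ with $|d|\ge2$, the space $F^{\rm nil}(IC_d)$ is nonzero and concentrated in degree 0. Then $\mathcal H^{\rm nil}_{Q,W}$ is not spherically generated.*

*(ii) If $F^{\rm nil}(IC_d)=0$ whenever $|d|\ge2$, then $\mathcal H^{\rm nil}_{Q,W}\cong\mathcal S_Q$ as algebras.*

*Proof.* In (i), the degree argument above shows that the projection onto $F^{\rm nil}(L_d)\ne0$ kills all spherical classes.

In (ii), every constituent of $K^+$ occurs in a word of (3.2) containing some $L_d$ with $|d|\ge2$. So $F^{\rm nil}(K^+)=0$. The map from the free algebra to $\mathcal H^{\rm nil}_{Q,W}$ is then $F(\tau^\circ)$. It is surjective and has the same kernel as the map to $\mathcal S_Q$. ∎

Given $\theta$, every series $Z$ with constant term 1 factors uniquely as a product, ordered by slope as in (I3), of series $Z(\theta,\mu)$. Here $Z(\theta,\mu)$ has constant term 1, and its other terms have slope $\mu$.

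Let $\Phi$ be $F$ or $F^{\rm nil}$. Put $Z_W=\operatorname{ch}\Phi(K)$ and $Z_{\mathcal S}=\operatorname{ch}\mathcal S_Q$.

**Lemma 3.3.** *Let $d$ have slope $\mu$. The $x^d$-coefficients of $Z_W(\theta,\mu)$ and $Z_{\mathcal S}(\theta,\mu)$ are the Poincaré series of $\Phi(K_d^\theta)$ and of its summand $\Phi((K_d^\theta)^\circ)$, respectively. Moreover:*

*(i) Both coefficients vanish if the Jacobi algebra has no semistable module of dimension vector $d$. For $\Phi=F^{\rm nil}$, it suffices that there is no nilpotent one.*

*(ii) If the two coefficients are equal and $|d|\ge2$, then $\Phi(IC_d)=0$.*

*Proof.* For $Z_W$, apply $\Phi$ to (I3). For $Z_{\mathcal S}$, take the parts of (I3) supported at the origin and use (3.3). Part (i) holds because vanishing cycles are supported on modules over the Jacobi algebra. Part (ii) holds because $L_d$ is a summand of $(K_d^\theta)^+$. ∎

## 4. Proof of Theorem 1

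Infinite mutability passes to full subquivers [LF]. A graded piece of the CoHA, and its spherical part, depend only on the full subquiver supporting its dimension vector. So we may take $Q=Q^\sharp$.

All cycles of $Q^\sharp$ have length divisible by 4. Write
$$W=\sum_{k=1}^5c'_kc_k\,\beta_k+(\text{terms of length}\ge8),$$
where each $\beta_k$ lies in the span $U$ of the four paths $b_ia_j$. View $U$ as the space of $2\times2$ matrices. Let $(\,,)$ be the nondegenerate symmetric bilinear form on $U$ with $(\beta,\beta)=\det\beta$.

**Lemma 4.1.** *If a formal potential with this quartic part is infinitely mutable, then:*

*(i) $\det\beta_k\ne0$ for every $k$;*

*(ii) any three of the $\beta_k$ have a nonsingular Gram matrix.*

*Proof.* Let $I\subset\{1,\dots,5\}$. Restrict to the vertices $1,2,3$ and $v_k$ for $k\in I$. Mutate at each of these $v_k$, and then restrict to $\{1,2,3\}$. We obtain an infinitely mutable potential on a triangle with arrows $a_j$, $b_i$ and $\gamma_k=[c'_kc_k]$. Its cubic part is $\sum_{k\in I}\gamma_k\beta_k$.

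(i) Take $I=\{k\}$ and mutate at 1. This creates two arrows $[a_j\gamma_k]$ opposite to the two arrows $b_i$. The quadratic part of the new potential pairs them by the matrix $\beta_k$. All 2-cycles cancel only if $\det\beta_k\neq0$.

(ii) Take $|I|=3$ and mutate at 2. The quadratic part is $\sum_{k\in I}\gamma_k[\beta_k]$. All 2-cycles cancel only if the three $\beta_k$ are linearly independent. Complete them to a basis of $U$ by a vector $\beta_0$. Denote the dual basis, in the span of the paths $a_j^*b_i^*$, by $\beta_k^\vee$. Before reduction, the mutated potential is
$$\sum_{k\in I}[\beta_k](\gamma_k+\beta_k^\vee)+[\beta_0]\beta_0^\vee+(\text{terms of length}\ge4).$$
Substitute $\gamma_k\mapsto\gamma_k-\beta_k^\vee$. The rest of the reduction procedure of [DWZ] changes only terms of length at least 4. So the reduced quiver is a triangle with arrow multiplicities $2,2,1$, and the cubic part of its potential is $[\beta_0]\beta_0^\vee$. The argument for (i) gives $\det\beta_0^\vee\ne0$.

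The cofactor matrix of $\beta_0^\vee$ spans the orthogonal complement of the three $\beta_k$, and it has the same determinant as $\beta_0^\vee$. That complement is therefore a nonisotropic line, which proves (ii). ∎

**Lemma 4.2.** *If five vectors of $U$ satisfy (i) and (ii), then some pair of them has a nonsingular Gram matrix.*

*Proof.* Rescale so that $(\beta_k,\beta_k)=1$. Suppose that every pair is singular. Then $g_{kl}:=(\beta_k,\beta_l)=\pm1$ for all $k,l$. The Gram determinant of a triple is $2(g_{kl}g_{lm}g_{km}-1)$, so $g_{kl}g_{lm}g_{km}=-1$ for distinct $k,l,m$.

Change signs so that $g_{1k}=-1$ for $k>1$. Then all off-diagonal entries are $-1$. The $5\times5$ Gram matrix has eigenvalues $2,2,2,2,-3$, so it is invertible. This contradicts $\dim U=4$. ∎

Choose such a pair $k,l$, and put
$$d=\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_{v_k}+\varepsilon_{v_l}.$$
The coordinate ring of $M_d$ is generated by the eight functions $\gamma_mb_ia_j$, where $\gamma_m=c'_mc_m$ and $m\in\{k,l\}$. So $M_d$ is the affine cone over the Segre embedding of $(\mathbb P^1)^3$.

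The plane spanned by $\beta_k,\beta_l$ is nondegenerate. It therefore has a basis of two rank one matrices whose sum is invertible. After linear changes of the coordinates $a$, $b$ and $\gamma$, we have
$$\operatorname{Tr}W=\gamma_kb_1a_1+\gamma_lb_2a_2+(\text{terms of order}\ge2\text{ in }\gamma).$$

Let $N$ be the total space of $\mathcal O(-1,-1)^{\oplus2}$ over $\mathbb P^1_a\times\mathbb P^1_b$, with fibre coordinates $\gamma_k,\gamma_l$. The natural map $\pi:N\to M_d$ is projective and is an isomorphism away from $0$. Its fibre over $0$ is the zero section, an irreducible surface in a smooth fourfold. So $\pi$ is semismall, and
$$\pi_*\mathbb Q_N[4]\cong IC_d\oplus\mathbb Q_0.\tag{4.1}$$

We now use Davison's calculation [D1, §2]. On the zero section, the critical points of $\operatorname{Tr}W$ are the two solutions of $b_1a_1=b_2a_2=0$. Both are nondegenerate. For example, in the chart $b_1=a_2=1$, the function is $\gamma_ka_1+\gamma_lb_2+O(\gamma^2)$.

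Since $\pi$ is proper, $\phi\,\pi_*\mathbb Q_N[4]\cong\mathbb Q_0^{\oplus2}$ near $0$. By (4.1), $\phi\,IC_d\cong\mathbb Q_0$ near $0$. Hence $C_d$ has a nonzero summand at critical value 0, and $F^{\rm nil}(IC_d)=\mathbb Q$. Theorem 1 follows from (3.3) and Lemma 3.2(i). ∎

## 5. Proof of Theorem 2

Let $Q$ be the Markov quiver, let $W$ be $W_{\rm gen}$ or $W_{\rm marg}$, and write $\mathcal H=\mathcal H_{Q,W}$. Take $\Phi=F$. Both potentials are invariant under rotation of the quiver. Also $\langle\delta,-\rangle=0$, so $x^\delta$ is central.

### Step 1. Reduction to multiples of $\delta$

**Lemma 5.1.** *Suppose that all $d_i>0$ and $d\notin\mathbb N\delta$. Then there is $\theta$ with $\theta(d)=0$ and $\theta(\delta)>0$ for which the Jacobi algebra has no semistable module of dimension vector $d$.*

*Proof.* After a rotation, we may assume $d_2>d_1$. Put $\theta=(d_3,-d_3,d_2-d_1)$. This is the self-stability condition used for attractor invariants, up to a scalar; compare [BDLP, §5].

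For a module $V$ of dimension vector $d$, define a submodule $V'$ by
$$V'_3=V_3,\qquad V'_1=c_1V_3+c_2V_3,\qquad V'_2=a_1V'_1+a_2V'_1.$$
For $W_{\rm gen}$, the relations $a_1c_1=a_2c_2=0$ give $V'_2=(a_1+a_2)V'_1$. For $W_{\rm marg}$, the relations $a_1c_1=0$ and $a_1c_2=-a_2c_1$ give $V'_2=a_2V'_1$. In both cases $\dim V'_2\le\dim V'_1$. Thus $\theta(\dim V')\ge(d_2-d_1)d_3>0$. ∎

If some $d_i=0$, then $M_d$ is a point and $K_d=K_d^\circ$. Together with Lemmas 5.1 and 3.3, this gives
$$C_d=0\qquad\text{for }|d|\ge2,\ d\notin\mathbb N\delta.\tag{5.1}$$

Define a series $E=1+\sum_{n\geq1}E_n(t)x^{n\delta}$ recursively, so that $Z_W$ and $Z_{\mathcal S}E$ have the same coefficient at every $x^{n\delta}$. I claim that
$$Z_W=Z_{\mathcal S}E.\tag{5.2}$$

Otherwise, choose $d$ with $|d|$ minimal at which the coefficients differ. Then $d\notin\mathbb N\delta$ and all $d_i>0$. Take $\theta$ from Lemma 5.1. By minimality, the difference of the $x^d$-coefficients equals the corresponding difference for the two slope-zero factors. Since $E$ is central and $\theta(\delta)\ne0$, the slope-zero factor of $Z_{\mathcal S}E$ is $Z_{\mathcal S}(\theta,0)$. Both factors have $x^d$-coefficient zero by Lemma 3.3(i). This contradiction proves (5.2).

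### Step 2. Dimensional reduction

Let $R'_d$ be the space of matrices $(a_1,a_2,b_1,b_2)$. Let $\Sigma_d\subset R'_d$ be the locus where $\partial W/\partial c_1=\partial W/\partial c_2=0$. Dimensional reduction [D2, Appendix A] gives
$$\mathcal H_d^k\cong H_{G_d}^{k-\chi(d,d)}(R'_d,\,R'_d\setminus\Sigma_d).$$
We stratify $\Sigma_d$. A smooth invariant stratum of codimension $c$ in $R'_d$ contributes its equivariant cohomology to the resulting spectral sequence, starting in degree $\chi(d,d)+2c$. Call this number the *shift* of the stratum.

Let $O_{r,s}$ be the $G_d$-orbit of pairs $(a,b)$ with $ba=0$, $\operatorname{rk}a=r$ and $\operatorname{rk}b=s$. Put
$$(h_1,h_2,h_3)=(d_1-r,\ d_2-r-s,\ d_3-s).$$
The codimension of $O_{r,s}$ in the space of all pairs is
$$(d_1-r)(d_2-r)+rd_3+h_2h_3=h_1h_2+h_2h_3+d_1d_3-h_1h_3.$$
Its stabilizer is connected, with reductive quotient $GL_{h_1}\times GL_{h_2}\times GL_{h_3}\times GL_r\times GL_s$. We also have
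$$\chi(d,d)=(h_1-h_2+h_3)^2-4d_1d_3.$$

*The marginal potential.* The equations are $b_1a_1=0$ and $b_1a_2+b_2a_1=0$. Over $(a_1,b_1)\in O_{r,s}$, the second equation is linear of rank $d_1d_3-h_1h_3$. Indeed, the possible values of its left side are the maps sending $\ker a_1$ into $\operatorname{im}b_1$. So the strata are vector bundles over the orbits $O_{r,s}$, with shifts
$$(h_1-h_3)^2+h_2^2.$$
For fixed $d$, all contributions have the same parity, so the spectral sequence degenerates. Thus $\operatorname{ch}\mathcal H_{Q,W_{\rm marg}}$ is the sum appearing in (1.1).

For $d=n\delta$, the shift is $(r-s)^2+(n-r-s)^2$. If $n$ is even, one stratum has shift 0. If $n$ is odd, three strata have shift 1. All other shifts are at least 2.

*The generic potential.* The strata are the products $O_{r,s}\times O_{r',s'}$. Their shifts are $\tfrac12(g(h)+g(h'))$, where
$$g(h)=(h_1-h_3)^2+h_2^2+2h_2(h_1+h_3)\equiv\chi(d,d)\pmod4.$$
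Let $d=n\delta$ with $n\ge1$. Then $g(h)\le1$ exactly when $r+s=n$ and $|r-s|\le1$. If $n$ is odd, four strata have shift 1, and all others have shift at least 3. If $n=2m$, the stratum $O_{m,m}\times O_{m,m}$ has shift 0, and all others have shift at least 2.

In the even case there is no contribution in degree 1. The three determinant characters of $G_d$ restrict to independent characters of the stabilizer of $O_{m,m}$. So $H^1(O_{m,m})=0$, and hence $H^1_{G_d}(O_{m,m}\times O_{m,m})=0$.

In the lowest degree, the fundamental classes of the strata of maximal dimension form a basis. Put $\epsilon=1$ for $W_{\rm gen}$ and $\epsilon=0$ for $W_{\rm marg}$. We have shown that
$$\mathcal H^{\le1}_{n\delta}\cong\begin{cases}\mathbb Q\ \text{in degree }0,&n\text{ even},\\ \mathbb Q^{3+\epsilon}\ \text{in degree }1,&n\text{ odd}.\end{cases}\tag{5.3}$$

### Step 3. The spaces $C_\delta$ and $C_{2\delta}$

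By (2.1), the generating subspace $C_d[-1]\otimes\mathbb Q[u]$ contains $C_d[-1]$ in degrees at most 1.

By (3.2), (3.3) and (5.1), we have $\mathcal H_\delta\cong\mathcal S_{Q,\delta}\oplus(C_\delta[-1]\otimes\mathbb Q[u])$. The lowest piece of $\mathcal S_{Q,\delta}$ has degree 1, with basis $(z_1-z_2)^2$, $(z_2-z_3)^2$, $(z_3-z_1)^2$ [D1, §3]. So (5.3) gives $C_\delta=\mathbb Q^\epsilon$, in degree 0. For $W_{\rm gen}$, this produces the generators $\xi_k$.

Next I claim that every product of generators of smaller dimension vectors in $\mathcal H_{2\delta}$ lies in degrees at least 2. By (5.1), the only generators available are the $z_i^k$ and the $\xi_k$.

A product of two $\xi$'s has degree at least 2. A product of one $\xi$ and three vertex generators has degree at least $4-2=2$.

Consider a product of six vertex generators whose exponents have sum $k$. Its word of vertices contains each letter twice. There are eight ways to select one copy of each letter. Let $\nu$ of these triples appear in the cyclic order $1,2,3$. The three pairings within a triple add up to $-2$ for this cyclic order and to $+2$ for the other one. Each pair of distinct letters lies in two triples. So the sum of all pairings is $8-2\nu$, and the product has degree
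$$14-2\nu+2k.$$
The number $8-2\nu$ is a sum of twelve terms $\pm2$, so $\nu$ is even. If $\nu\le6$, the degree is at least 2.

If $\nu=8$, the word is a cyclic rotation of $112233$. It then contains two disjoint pairs of equal adjacent letters. The Hall square of $z_i^0$ vanishes, since it has degree 2 and $\mathcal H_{2\varepsilon_i}$ starts in degree 4. So a nonzero product has $k\ge2$, and its degree is again at least 2. This proves the claim.

Theorem 3(b) and (5.3) now show that $C_{2\delta}$ is one-dimensional, in degree $-1$. This produces the generators $y_k$.

### Step 4. There is nothing else

Choose $\theta$ so that the dimension vectors of slope zero are exactly the multiples of $\delta$. By (5.2), $Z_W(\theta,0)=Z_{\mathcal S}(\theta,0)E$. By Lemma 3.3 and (I4),
$$E=\operatorname{ch}\operatorname{Sym}\Big(\bigoplus_{n\ge1}F(\mathcal B_{n\delta}^+)[-1]\otimes\mathbb Q[u]\Big).\tag{5.4}$$
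The map from the semistable moduli space to $M_{n\delta}$ is an isomorphism over the simple locus. So $IC_\delta$ and $IC_{2\delta}$ each occur once, unshifted. By Step 3, they contribute the factor
$$E'=\prod_{k\ge0}\frac{(1+t^{2k+1}x^\delta)^\epsilon}{1-t^{2k}x^{2\delta}}.$$

The series $Z_{\mathcal S}E'$ already accounts for all of (5.3). For $n=2m$ it counts $y_0^m$. For $n=2m+1$ it counts $y_0^m$ times the $3+\epsilon$ classes of dimension vector $\delta$ and degree 1.

Let $P$ be any other constituent of some $\mathcal B^+_{n\delta}$. By the relative hard Lefschetz theorem, $P[j]$ is a summand for some $j\ge0$. If $F(P)\ne0$, then (2.1) shows that $P$ contributes a further generator of degree at most 1 to (5.4). All the characters have nonnegative coefficients, so this contradicts (5.2) and (5.3).

Hence $E=E'$, and $C_{n\delta}=0$ for $n\ge3$. The two isomorphisms follow from (5.2), and the statement about generators follows from Theorem 3(b). Formula (1.1) follows from the character computed in Step 2. ∎

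In particular, statements (2) and (3) of the introduction both fail in dimension vector $(2,2,2)$ and degree 0.

## 6. Proof of Theorem 4

Take $\Phi=F^{\rm nil}$, and let $J$ be the completed Jacobi algebra. Its finite-dimensional modules are the nilpotent modules over the Jacobi algebra. Since $Q$ has a reddening sequence, $J$ is finite-dimensional, by a result of Brüstle, Dupont and Pérotin [Ke, §5].

### Chambers

Consider the cluster-tilting objects of the cluster category [Am] that are reachable from the initial one by mutation. They correspond to support $\tau$-tilting pairs for $J$ [AIR, §4]. Call their $g$-vector cones *chambers*. These are simplicial cones, and mutation corresponds to crossing a facet. A reddening sequence gives a finite chain of adjacent chambers from the positive orthant to the negative orthant [Pl, Ke].

We need the following consequence of known results.

**(★)** *Let $\theta$ lie in the relative interior of a face of codimension $k\le2$ of a chamber. There are exactly $k$ stable $J$-modules of slope zero. They depend only on the face, and their Ext-quiver has no loops or 2-cycles.*

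Indeed, by [BST, §3], the category of semistable modules of slope zero depends only on the face. It is the module category of an algebra with $k$ simple modules. This algebra is a quotient of the endomorphism algebra of the Bongartz completion of the face.

The endomorphism algebras of reachable cluster-tilting objects are the Jacobi algebras of mutations of $(Q,W)$ [KY]. Their quivers have no loops or 2-cycles. So it remains to see that the Bongartz completion is reachable. Apply Iyama–Yoshino reduction [IY] to the face. The given chamber reduces to a cluster-tilting object whose quiver has $k\le2$ vertices and no loops or 2-cycles. Its endomorphism algebra is thus the path algebra of an acyclic quiver. By [AIR], the completions of the face correspond to the support $\tau$-tilting pairs of this path algebra, and their mutation graph is connected. This proves (★).

### Two observations

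Fix $d$ with $|d|\ge2$, and fix a chain of chambers as above. Choose $N$ larger than $|d|$ and larger than the dimensions of all the stable modules supplied by (★) for this chain. We work modulo the monomials $x^e$ with $|e|>N$, and consider only modules of dimension at most $N$.

**(A)** If $\theta$ is sufficiently close to $\theta_0$, then $Z(\theta_0,0)$ is the ordered product of the factors $Z(\theta,\mu)$ with $\mu$ close to zero. This holds for every series $Z$, by uniqueness of factorization.

**(B)** Suppose that the dimension vectors of slope $\mu$ lie on one ray. Suppose also that the semistable $J$-modules of slope $\mu$ are the direct sums of copies of one stable module $B$, with $\operatorname{Ext}^1_J(B,B)=0$. Put $b=\dim B$. Then
$$Z_W(\theta,\mu)=\mathbb E(b):=\prod_{k\ge0}(1+t^{2k+1}x^b),\qquad Z_{\mathcal S}(\theta,\mu)\in\{1,\mathbb E(b)\}.$$

To prove (B), note that $B^{\oplus m}$ has no self-extensions. Its orbit is therefore open in the scheme-theoretic critical locus, and $\operatorname{Tr}W$ is Morse–Bott along it. So the vanishing cycle complex on this component $BGL_m$ is $\mathbb Q[-m^2]$. Summing over $m$ gives $\sum_mt^{m^2}x^{mb}/(m)=\mathbb E(b)$. By (I4), the sum of the spaces $\Phi(\mathcal B_e)$ over this slope is one-dimensional. Its summand coming from the $\mathcal B_e^\circ$ is either zero or the whole space, which gives the second assertion.

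### Induction along the chain

Let $\theta$ lie in the relative interior of a facet whose stable module has dimension vector $b$. By Lemma 3.3(i), both $Z_W(\theta,0)$ and $Z_{\mathcal S}(\theta,0)$ are series in $x^b$. By (A), they are locally constant on the relative interior of the facet, and hence constant. By (B), applied at a generic point, the first equals $\mathbb E(b)$. Call the facet *good* if the second also equals $\mathbb E(b)$.

The facets of the positive orthant are good, since $M_{m\varepsilon_i}$ is a point.

Suppose that all facets of a chamber $\mathcal C'$ in the chain are good, and let $\mathcal C$ be the next chamber. A facet of $\mathcal C$ other than the common one meets the common facet in a face $\sigma$ of codimension 2. Take $\theta_0$ in the relative interior of $\sigma$. By (★), we can name its stable modules $B',B''$ so that $\operatorname{Ext}^1_J(B'',B')=0$. Let $b',b''$ be their dimension vectors.

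The two facets of $\mathcal C'$ through $\sigma$ have stable modules with nonproportional dimension vectors. These modules are $\theta_0$-semistable, so $b'$ and $b''$ are linearly independent. Choose a generic $\theta$ near $\theta_0$ with $\theta(b'')>0>\theta(b')$.

Every $\theta_0$-semistable module of slope zero has a submodule $B''^{\oplus m}$ with quotient $B'^{\oplus l}$. It is $\theta$-semistable exactly when $m=0$ or $l=0$. By (A) and (B), $Z_W(\theta_0,0)$ is the ordered product of $\mathbb E(b')$ and $\mathbb E(b'')$. The series $Z_{\mathcal S}(\theta_0,0)$ is the same product, possibly with factors omitted.

If a factor were omitted, then $Z_{\mathcal S}(\theta_0,0)$ would be supported on one ray. By (A), all nearby slope-zero factors of $Z_{\mathcal S}$ would be supported on that same ray. This contradicts the goodness of the two facets of $\mathcal C'$ through $\sigma$.

So $Z_{\mathcal S}(\theta_0,0)=Z_W(\theta_0,0)$. By (A), the facets of $\mathcal C$ through $\sigma$ are good. By induction, all facets of all chambers in the chain are good.

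### Conclusion

Join the positive orthant to the negative orthant by a path through the interiors of the chambers of the chain and of their common facets. At some point $\theta$ of this path, $\theta(d)=0$. At that point $Z_W(\theta,0)=Z_{\mathcal S}(\theta,0)$: either the point lies on a good facet, or it lies inside a chamber and both series are 1.

Lemma 3.3(ii) gives $F^{\rm nil}(IC_d)=0$. Since $d$ was arbitrary, Lemma 3.2(ii) gives $\mathcal H^{\rm nil}_{Q,W}\cong\mathcal S_Q$.

Finally, suppose that $W$ is homogeneous for positive weights. Then the uncompleted Jacobi algebra is positively graded and has finite-dimensional completion, so it equals $J$. All its finite-dimensional modules are nilpotent, and $\mathcal H_{Q,W}=\mathcal H^{\rm nil}_{Q,W}$. ∎
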